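\documentclass[a4paper,12pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\mS}{\mathcal{S}}
\newcommand{\dist}{\mathrm{d}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\gen}[1]{\langle #1 \rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main1}{Main Result 1}
\newtheorem*{main2}{Main Result 2}

\begin{document}

\title{The classification of the dense near polygons with three points on each line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A central problem in the theory of near polygons is to classify the dense near polygons with three points on each line. This was done for diameter 3 by Brouwer, Cohen, Hall and Wilbrink, and for diameter 4 by De Bruyn and Vandecasteele. We solve the problem for every diameter. Each such near polygon arises, by direct products and glueing, from the line, the members of five known infinite families and three exceptional near hexagons. In particular, for each $d \geq 4$ exactly five of these near $2d$-gons are neither a direct product nor glued. The proof combines valuations with the theory of modular flats in matroids, and needs no computer.
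\end{abstract}

\bigskip \noindent \textbf{Keywords:} dense near polygon, glued near polygon, valuation, modular flat\\
\textbf{MSC2020:} 51E12, 05B25, 05B35

\section{Introduction and overview} \label{sec1}

Distances in a partial linear space are taken in its collinearity graph, and $\Gamma_i(x)$ is the set of points at distance $i$ from a point $x$. Following Shult and Yanushka \cite{SY}, a partial linear space is a \emph{near $2d$-gon}, or \emph{near polygon}, if:
\begin{enumerate}[(NP1)]
\item it is connected and of finite diameter $d$;
\item for each point $x$, each line $L$ has exactly one point $\pi_L(x)$ closest to $x$.
\end{enumerate}
A near polygon is \emph{slim} if all lines have three points. A slim near polygon is \emph{dense} if any two points at distance 2 have at least two common neighbours. A subspace is \emph{convex} if it contains all shortest paths between its points. Convex subspaces of diameter 2 and 3 are called \emph{quads} and \emph{hexes}. A proper convex subspace is \emph{big} if every point has distance at most 1 from it.

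Apart from the line $\bL_3$, the building blocks of the known slim dense near polygons are the following, see \cite[Chapter 6]{book}. We call them \emph{basic}. In each family, $n$ is the diameter.
\begin{itemize}
\item The dual polar spaces $DQ(2n,2)$ and $DH(2n-1,4)$, $n \geq 2$. For $n=2$ these are the generalized quadrangles $W(2)$ and $Q(5,2)$.
\item $\bH_n$, $n \geq 3$. Its points are the perfect matchings of a set of size $2n+2$, two of them being collinear if they share $n-1$ edges.
\item $\bI_n$, $n \geq 4$. It is induced on the points of $DQ(2n,2)$ that are not generators of a fixed hyperbolic hyperplane section. For $n=3$ this construction gives $\bH_3$.
\item $\bG_n$, $n \geq 3$. It is induced on the points of $DH(2n-1,4)$ that are spanned by vectors of weight 2 with respect to an orthonormal basis.
\item The near hexagons $\bE_1$, $\bE_2$ and $\bE_3$, on 729, 759 and 567 points, which are related to the ternary Golay code, the Witt design $S(5,8,24)$ and the group $U_4(3)$.
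\end{itemize}

There are two ways to combine slim dense near polygons $F$ and $G$. The first is the direct product $F \times G$. The second is De Bruyn's \emph{glueing} \cite[Chapter 4]{book}. Two lines are \emph{parallel} if the points of one of them all have the same distance to the other. Suppose that $F$ and $G$ have diameter at least 2, and that each is given a \emph{spread}, by which we mean a partition into mutually parallel lines. Identify a line of the first spread with a line of the second, and call it $L$. Form the graph on the pairs $(u,w) \in F \times G$ with $\pi_L(u)=\pi_L(w)$, in which $(u,w)$ and $(u',w')$ are adjacent if
\begin{itemize}
\item $\dist(u,u')=1$ and $w,w'$ lie on the same spread line, or
\item $\dist(w,w')=1$ and $u,u'$ lie on the same spread line.
\end{itemize}
If this is the collinearity graph of a near polygon, then that near polygon is said to be \emph{glued} and is denoted by $F \otimes G$. It is slim and dense, of diameter $\diam(F)+\diam(G)-1$. Through each of its points there are convex copies of $F$ and $G$ which meet in a line and together contain all lines through that point.

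Slim dense near polygons are finite \cite{fin}. There are 11 of diameter 3, by Brouwer, Cohen, Hall and Wilbrink \cite{BCHW}, and 24 of diameter 4, by De Bruyn and Vandecasteele \cite{oct}. For larger diameters, classifications have been obtained under extra hypotheses, such as regularity (see the summary in \cite{KQ}) or the existence of a full chain of big convex subspaces \cite{chain}. The general problem is the subject of \cite{conj} and of a large part of the monograph \cite{book}. To our knowledge it has remained open for every diameter $d \geq 5$. We show that there are no further examples.

\begin{main1}
Every slim dense near polygon of diameter at least $1$ is a direct product of one or more near polygons, each of which is
\begin{enumerate}[$(a)$]
\item one of $\bL_3$, $DQ(2n,2)$, $\bH_n$, $\bI_n$, $\bE_2$, $\bE_3$, or
\item obtained by successive glueing from one or more near polygons of the form $DH(2n-1,4)$, $\bG_n$ or $\bE_1$.
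\end{enumerate}
In particular, for $d \geq 4$ the slim dense near $2d$-gons that are neither a direct product nor glued are $DQ(2d,2)$, $DH(2d-1,4)$, $\bG_d$, $\bH_d$ and $\bI_d$.
\end{main1}

The hypothesis made in \cite{chain} is therefore automatic unless one of two exceptional hexes is present.

\begin{main2}
Every slim dense near polygon of diameter at least $1$ without hexes isomorphic to $\bE_1$ or $\bE_2$ has a big convex subspace.
\end{main2}

\noindent \textbf{Remarks.} (1) The proof uses the classifications in \cite{BCHW,oct,chain}; it does not reprove them. The results we quote are stated in Section \ref{sec2}.

(2) Different choices of spreads can give nonisomorphic glued near polygons with the same constituents. We do not count these isomorphism classes.

\bigskip \noindent Valuations were introduced in \cite{val} as a tool for this problem. They have also been applied to slim near polygons that are not dense, for instance by Bishnoi and De Bruyn \cite{BD} in their work on semi-finite hexagons. Usually one lists all valuations of a given subgeometry and rebuilds the ambient geometry from them. We need only one type, the semi-classical valuations of \cite{val}. The lines through a point form a matroid, and a minimal failure of modularity in this matroid produces such a valuation. We show in Section \ref{sec3} that this forces the subspace carrying the valuation to be a product of copies of $\bL_3$ and $W(2)$. In Section \ref{sec4} we use this to determine the matroids by induction on the diameter. In Section \ref{sec5} we recover the near polygon from them.

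\section{Preliminaries} \label{sec2}

Throughout, $\mS$ is a slim dense near $2d$-gon. We write $\gen{\ldots}$ for the smallest convex subspace containing the given objects. Two points of a convex subspace $F$ are \emph{opposite} in $F$ if their distance is $\diam(F)$. A point $g \in F$ is the \emph{gate} of a point $y$ if $\dist(y,z)=\dist(y,g)+\dist(g,z)$ for all $z \in F$. We then write $g=\pi_F(y)$. If every point has a gate, then $F$ is \emph{classical}. An \emph{ovoid} is a set of points that meets every line exactly once. The quadrangle $Q(5,2)$ has no ovoids, and any two ovoids of $W(2)$ meet.

\subsection{Known results} \label{sec2.1}

\begin{enumerate}[(K1)]
\item (\cite{BW,fin}, see also \cite[Chapter 2]{book}) $\mS$ is finite. All its points lie on the same number $n(\mS)$ of lines. Two points $x,y$ at distance $i$ lie in a unique convex subspace of diameter $i$, namely $\gen{x,y}$. Its lines through $x$ are those containing a point at distance $i-1$ from $y$. The graph induced on $\Gamma_d(x)$ is nonempty and connected. All of this applies to convex subspaces too, as they are slim dense near polygons.

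\item (\cite{SY,BCHW,oct}) If $2 \leq d \leq 4$, then $\mS$ is basic, a direct product, or glued. The only glued near hexagon is $Q(5,2) \otimes Q(5,2)$. The glued near octagons have the form $J \otimes Q(5,2)$, where $J$ is $Q(5,2) \otimes Q(5,2)$, $\bG_3$, $DH(5,4)$ or $\bE_1$.

\item Quads isomorphic to $Q(5,2)$ are classical \cite{SY}. Hexes isomorphic to $\bE_1$ or $\bE_2$ are classical \cite{witt}.

\item (\cite{chain}) Suppose that $d \geq 2$ and that $\mS$ has convex subspaces $F_0 \subset F_1 \subset \cdots \subset F_d=\mS$, with $\diam(F_i)=i$ and each $F_i$ big in $F_{i+1}$. Then $\mS$ is basic, a direct product, or glued.

\item (\cite{BW}, see \cite[Theorem 9.11]{DKT}) If $d \geq 4$ and all convex subspaces of diameter $i$ are isomorphic to $\bL_3^i$ for $1 \leq i<d$, then $\mS \cong \bL_3^d$. Indeed, such an $\mS$ is a regular near polygon with $c_2=2$ and $c_3=3$.
\end{enumerate}

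\subsection{Local matroids} \label{sec2.2}

Let $F$ be a convex subspace through $x$, and let $xx'$ be a line not in $F$. If $w$ is opposite $x$ in $F$, then $\gen{F,x'}=\gen{w,x'}$ has diameter $\diam(F)+1$ by (K1). Also by (K1), $F$ is generated by its lines through $x$. So the convex subspaces through $x$ form the lattice of flats of a simple matroid $M_x$, the \emph{local matroid}. Its \emph{elements} are the lines through $x$, and its rank function $r$ is the diameter. We write $[A]$ for the convex subspace that corresponds to a flat $A$, and $A \vee B$ for the span of $A \cup B$.

Flats of rank 2 are called \emph{pencils}, and a \emph{$k$-pencil} has $k$ elements. The quads $\bL_3 \times \bL_3$, $W(2)$ and $Q(5,2)$ give $k=2$, $3$ and $5$. A pencil is \emph{thick} if $k \geq 3$, and two elements are \emph{adjacent} if they span a thick pencil. \emph{Planes} and \emph{hyperplanes} are flats of rank 3 and of corank 1.

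Flats $A,B$ are \emph{skew} if $r(A \vee B)=r(A)+r(B)$. A flat $A$ is \emph{modular} if $r(A \vee B)+r(A \cap B)=r(A)+r(B)$ for all flats $B$. We use the following standard facts \cite{Bry,Ox}.
\begin{enumerate}[(M1)]
\item A flat is modular if and only if it is skew to every flat disjoint from it.
\item If $A$ is modular and $N$ is a flat, then $A \cap N$ is modular in $N$. A modular flat of a modular flat is modular. A modular flat of a connected matroid is connected.
\item Let $M=A \cup B$ with $A,B$ proper flats, $|A \cap B| \leq 1$ and $r(A)+r(B)=r(M)+|A \cap B|$. Then $M$ is the direct sum (if $A \cap B=\emptyset$) or the \emph{parallel connection} (if $|A \cap B|=1$) of $A$ and $B$. Both $A$ and $B$ are modular, and a set is a flat if and only if it meets both in a flat. A connected matroid $M$ is a parallel connection with $A \cap B=\{p\}$ if and only if $M/p$ is disconnected.
\end{enumerate}
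The local matroids of a direct product are direct sums, and those of a glued near polygon are parallel connections.

All local matroids of a basic near polygon are isomorphic. They are listed in Table \ref{tab:1} (see \cite{BCHW} and \cite[Chapter 6]{book}), and we call them \emph{basic} as well. The matroid $D_n$ is a Dowling geometry. Its elements of weight 1 are its \emph{vertices}. Its connected flats are the coordinate flats $D_k$ and copies of $K_k$. Here $D_2=P_2(4)$ is a 5-pencil. Note also that $P_3^- \cong K_4$.

\begin{table}[!htbp]
\begin{center}
\begin{tabular}{|l||l|l|}
\hline
Near polygon & Matroid & Description \\ \hline \hline
$DQ(2n,2)$ & $P_n(2)$ & $\PG(n-1,2)$ \\ \hline
$\bI_n$ & $P_n^-$ & $\PG(n-1,2)$ minus a point \\ \hline
$\bH_n$ & $K_{n+1}$ & cycle matroid of the complete graph \\ \hline
$DH(2n-1,4)$ & $P_n(4)$ & $\PG(n-1,4)$ \\ \hline
$\bG_n$ & $D_n$ & points of weight at most 2 in $\PG(n-1,4)$ \\ \hline
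$\bE_1$ & $E_1$ & rank 3, 12 elements, only 2-pencils \\ \hline
$\bE_2$ & $E_2$ & rank 3, 15 elements, only 3-pencils \\ \hline
$\bE_3$ & $E_3$ & $\PG(2,4)$ minus a hyperoval \\ \hline
\end{tabular}
\end{center}
\caption{The basic matroids} \label{tab:1}
\end{table}

A matroid is \emph{supersolvable} \cite{St} if it has a maximal chain of flats, each modular in the next.

\begin{lem} \label{basic}
Let $Y$ be a basic matroid.
\begin{enumerate}[$(1)$]
\item $Y$ is neither a direct sum nor a parallel connection.
\item If $Y$ is not $E_1$ or $E_2$, then $Y$ is supersolvable, and every subset that contains the pencil spanned by any two of its elements is a flat.
\item Every proper flat $Z$ of rank at least $2$ meets some basic plane of $Y$ in a pencil.
\item An element lies in no $3$-pencil if and only if $Y$ is $P_n(4)$ or $E_1$, or the element is a vertex of $Y=D_n$. Any two such elements lie in a common $5$-pencil, unless $Y=E_1$.
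\end{enumerate}
\end{lem}
\begin{proof}
Claims (1) and (4), and supersolvability, are read off from Table \ref{tab:1}. For the rest of (2), let $T$ be such a subset and $H$ a supersolvable modular hyperplane. By induction $T \cap H$ is a flat. If $e \in T \setminus H$, then every pencil through $e$ meets $H$, and hence $T=(T \cap H) \vee e$.

In (3), all planes are basic unless $Y$ is $K_{n+1}$ or $D_n$. In $K_{n+1}$, the flat $Z$ is a union of disjoint cliques. Take a $K_4$ on three vertices of one clique and a vertex outside it or, if $Z$ has no triangle, on two edges of $Z$. In $D_n$, if $Z$ contains a 5-pencil, take the plane spanned by it and a vertex outside $Z$. Otherwise, if $Z$ contains two elements supported on three coordinates, take the $D_3$ on these coordinates. In the remaining case $Z$ consists of elements of weight 2 with disjoint supports, and we take a $K_4$ through two of them.
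\end{proof}

\subsection{Tree-like matroids} \label{sec2.3}

A matroid $N$ is \emph{tree-like} if it is built from basic matroids and single elements by direct sums and parallel connections. By Lemma \ref{basic}(1), the basic matroids used are the maximal basic flats of $N$. We call them its \emph{blocks}. The incidence graph of elements and blocks is a forest. By (K2), all local matroids of rank at most 4 are tree-like.

\begin{lem} \label{tree}
Let $N$ be a tree-like flat of a local matroid.
\begin{enumerate}[$(1)$]
\item A subset is a flat if it meets every block in a flat. This holds in particular if it contains every pencil, and every plane $E_1$ or $E_2$, that is spanned by elements of it.
\item Let $U \subseteq N$. If all blocks on paths of the forest between elements of $U$ are contained in $U$, then $U$ is a modular flat of $N$.
\item An element outside a block $X$ is adjacent to at most one element of $X$. If $r(N)=r(X)+1$, then $N \setminus X$ is a single element or lies in a thick pencil that meets $X$.
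\item An element that lies in two blocks lies in no $3$-pencil of $N$.
\end{enumerate}
\end{lem}
\begin{proof}
Claim (1) follows from (M3) and Lemma \ref{basic}(2). In (2), $N$ is obtained from $U$ by adding elements and blocks one at a time, each by a direct sum or a parallel connection, so (M2) and (M3) apply. The first part of (3) holds because the forest has no cycles. For the second, note that $r(N)$ is the number of components plus the sum of $r(Y)-1$ over all blocks $Y$.

Suppose that $p$ lies in two blocks and in a 3-pencil $\ell$. Some block through $p$ does not contain $\ell$. It contains a flat $C$ through $p$ that is a thick pencil or an $E_1$. By (1), $\ell \cup C$ is a flat. It has rank 3 or 4 and is the parallel connection of $\ell$ and $C$. None of the near polygons in (K2) has such a local matroid.
\end{proof}

A flat is \emph{rich} if it contains a 5-pencil or a basic plane. The only basic matroid that is not rich is the 3-pencil.

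\section{Modular flats and valuations} \label{sec3}

\subsection{Classical subspaces} \label{sec3.1}

\begin{lem} \label{gate}
Let $F$ be a convex subspace.
\begin{enumerate}[$(1)$]
\item A point $g \in F$ is the gate of $y$ if and only if $\diam\gen{F,y}=\diam(F)+\dist(y,g)$, that is, if and only if $F$ and $\gen{y,g}$ give skew flats of $M_g$.
\item The points that have a gate form a subspace, and $\pi_F$ maps each of its lines to a point or onto a line.
\end{enumerate}
\end{lem}
\begin{proof}
(1) If $g$ is the gate, then the equality follows by considering a point opposite $g$ in $F$. Conversely, assume that the flats are skew. We show that $\dist(y,z)=\dist(y,g)+\dist(g,z)$ for $z \in F$ by induction on $\dist(g,z)$. Let $z'$ be a neighbour of $z$ nearer to $g$. By induction $g \in \gen{y,z'}$, and this subspace has diameter $\dist(y,g)+\dist(g,z)-1$. By skewness it does not contain $z$. So $\dist(y,z)=\dist(y,z')+1$ by (K1).

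(2) Put $\phi_y(z)=(-\frac12)^{\dist(y,z)}$ for $z \in F$. By (NP2), $\phi_y+\phi_{y'}+\phi_{y''}=0$ for every line $\{y,y',y''\}$. Suppose that $y,y'$ have gates $g,g'$. Comparing their distances to $g$ and to $g'$ gives $\dist(g,g')+|\dist(y,g)-\dist(y',g')| \leq 1$. If $g=g'$, then $\phi_{y''}$ is a multiple of $\phi_g$. Otherwise it is a multiple of $\phi_{g''}$, where $g''$ is the third point of the line $gg'$. So $g$ or $g''$ is the gate of $y''$.
\end{proof}

\begin{lem} \label{classical}
A flat $A$ of $M_x$ is modular if and only if $F=[A]$ is classical. In particular, $5$-pencils and planes $E_1$ and $E_2$ are modular, and modular hyperplanes give big convex subspaces.
\end{lem}
\begin{proof}
Let $F$ be classical, let $B$ be a flat disjoint from $A$, and let $y$ be opposite $x$ in $[B]$. The gate of $y$ lies in $F \cap [B]=\{x\}$. So $A$ and $B$ are skew, and $A$ is modular by (M1).

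For the converse we use induction on $d$. Let $\dist(x,y)<d$ and $Y=\gen{x,y}$. By (M2) and induction, $y$ has a gate $g$ in $F \cap Y$. Then
\[ \dist(y,g)=\diam(Y)-\diam(F \cap Y)=\diam\gen{F,y}-\diam(F), \]
so $g$ is also the gate of $y$ in $F$. Next, take $w$ opposite $x$ in $F$, and extend a shortest path from $x$ to $w$ to a shortest path from $x$ to some $y \in \Gamma_d(x)$. By Lemma \ref{gate}(1), $w$ is the gate of $y$. The graph $\Gamma_d(x)$ is connected, and each of its edges lies on a line whose third point is in $\Gamma_{d-1}(x)$. By Lemma \ref{gate}(2), all its points have gates.

The last assertion follows from (K3) and Lemma \ref{gate}(1).
\end{proof}

The next lemma is known, see \cite[Chapter 4]{book}. We include a short proof.

\begin{lem} \label{product}
If $M_x$ is the direct sum of $A$ and $B$, then $\mS \cong [A] \times [B]$.
\end{lem}
\begin{proof}
The subspaces $F=[A]$ and $G=[B]$ are classical. Put $\pi(y)=(\pi_F(y),\pi_G(y))$. If $Y$ is the flat of $\gen{x,y}$, then $\dist(y,F)=r(Y \cap B)$ and $\dist(y,G)=r(Y \cap A)$ by Lemma \ref{gate}(1). Hence
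\[ \dist(x,y)=\dist(x,\pi_F(y))+\dist(x,\pi_G(y)). \]
On a line, the left side takes values $i,i+1,i+1$. By Lemma \ref{gate}(2), each term on the right is constant or has this same pattern. A sum of two such patterns never has this pattern. So exactly one of $\pi_F,\pi_G$ is constant on the line, and $\pi$ maps lines onto lines.

Let $K$ be a line of $F$ through $u=\pi_F(y)$. A line through $y$ in $\gen{y,K}$ but not in $\gen{y,u}$ is mapped onto $K$ by $\pi_F$. The same holds for $G$. Since $n(\mS)=n(F)+n(G)$, the map $\pi$ is a covering of connected graphs. The fibre over $(x,x)$ is $\{x\}$, so $\pi$ is an isomorphism.
\end{proof}

\begin{cor} \label{recognize}
\begin{enumerate}[$(1)$]
\item If $M_x$ is tree-like and not rich, then $\mS$ is a direct product of copies of $\bL_3$ and $W(2)$. In that case no local matroid of $\mS$ is rich, and all flats are modular.
\item If $d \geq 2$ and $M_x$ is supersolvable, then $M_x$ is basic, a direct sum or a parallel connection.
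\item If $M_x$ is basic, then $\mS$ is basic.
\end{enumerate}
\end{cor}
\begin{proof}
In (1) the blocks are 3-pencils, and they are disjoint by Lemma \ref{tree}(4). So Lemma \ref{product} applies. Claim (2) follows from Lemma \ref{classical} and (K4). Claim (3) follows in the same way from Lemma \ref{basic}(1),(2), with (K2) covering $E_1$ and $E_2$.
\end{proof}

\subsection{The valuation induced by a critical pair} \label{sec3.2}

The following lemma can also be read off from the known lists of valuations \cite{book}.

\begin{lem} \label{hexes}
Let $J$ be $\bH_3$ or $DQ(6,2)$. Then $J$ has no ovoid, and there is no point $w$ for which the graph $\Gamma_3(w)$ is bipartite.
\end{lem}
\begin{proof}
Both near hexagons are point-transitive, and $\bH_3$ is an isometrically embedded subspace of $DQ(6,2)$. So it suffices to treat $\bH_3$, on the set $\{1,\ldots,8\}$. The matchings containing one of the edges $12$, $13$, $23$ form a subgeometry $W(2) \times \bL_3$. An ovoid would therefore partition $W(2)$ into three ovoids, which is impossible.

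Orient the four edges of $w$ and call them $o,a,b,c$. A point of $\Gamma_3(w)$ forms an 8-cycle with $w$. Traversing this cycle, starting along $o$, gives a word in $a,b,c$, in which a bar marks an edge that is traversed backwards. Reversing a subword and switching its bars gives a collinear point. Hence
\[ abc,\quad \bar b\bar a c,\quad \bar b\bar c a,\quad cba,\quad \bar c b a,\quad \bar c\bar b a,\quad \bar c\bar b\bar a \]
is a cycle of length 7.
\end{proof}

A pair $(A,B)$ of disjoint flats of $M_x$ is \emph{critical} if $A$ and $B$ are not skew, but each is skew to all proper subflats of the other. In that case $r(A \vee B)=r(A)+r(B)-1$. The first part of the next lemma says that a point opposite $x$ in $[B]$ induces a semi-classical valuation of $[A]$.

\begin{lem} \label{critical}
Let $(A,B)$ be a critical pair of $M_x$, with ranks $a$ and $b$, and let $y$ be opposite $x$ in $[B]$.
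\begin{enumerate}[$(1)$]
\item Let $z \in [A]$. If $\dist(x,z)<a$, then $\dist(y,z)=b+\dist(x,z)$. If $\dist(x,z)=a$, then $\dist(y,z)$ is $a+b-2$ or $a+b-1$, and these two values give a bipartition of the graph $\Gamma_a(x) \cap [A]$.
\item If all local matroids of $[A]$ are tree-like, then $A$ is not rich.
\end{enumerate}
\end{lem}
\begin{proof}
(1) If $\dist(x,z)<a$, apply Lemma \ref{gate}(1) to $\gen{x,z}$. A line of $[A]$ that meets $\Gamma_a(x)$ thus has one point in $\Gamma_{a-1}(x)$, and this point has distance $a+b-1$ from $y$. That is the diameter of $[A \vee B]$. By (NP2), the other two points have distances $a+b-2$ and $a+b-1$ from $y$.

(2) Choose $z \in \Gamma_a(x) \cap [A]$ with $\dist(y,z)=a+b-2$. By (1), all neighbours of $z$ in $[A]$ are further from $y$ than $z$ is. So if $C \subseteq [A]$ is a classical subspace of $\mS$ through $z$, then $z$ is the gate of $y$ in $C$, and $\diam(C) \leq 1$. By (K3), $[A]$ contains no $Q(5,2)$, $\bE_1$ or $\bE_2$ through $z$. This also excludes hexes $\bG_3$, $\bE_3$ and $DH(5,4)$ through $z$.

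Suppose that $J \subseteq [A]$ is a hex $\bH_3$ or $DQ(6,2)$ through $z$. If $\dist(x,J) \geq a-2$, then by (1) the distance from $y$ takes only two values on $J$, so $J$ has an ovoid. Otherwise there is $w \in J$ with $\dist(x,w)=a-3$, and then $\dist(w,z)=3$. A line of $J$ through two points of $\Gamma_3(w)$ has its third point at distance at most $a-1$ from $x$. So if one of the two points lies in $\Gamma_a(x)$, then both do. By connectedness $\Gamma_3(w) \cap J \subseteq \Gamma_a(x)$, and this graph is bipartite by (1). Both alternatives contradict Lemma \ref{hexes}.

The local matroid of $[A]$ at $z$ is therefore not rich. By Corollary \ref{recognize}(1), neither is $A$.
\end{proof}

\section{The local matroids of slim dense near polygons} \label{sec4}

In this section we prove that all local matroids are tree-like. By (K2) and induction we may assume the following throughout:
\begin{quote}
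\emph{$d \geq 5$, and every proper flat of every local matroid of $\mS$ is tree-like.}
\end{quote}
Fix a point $x$ and put $M=M_x$. We may assume that $M$ is not basic. It then suffices to show that $M$ is a direct sum or a parallel connection.

\subsection{Local matroids that are not rich} \label{sec4.1}

\begin{lem} \label{poor}
If $M$ is not rich, then $\mS$ is a direct product.
\end{lem}
\begin{proof}
By Corollary \ref{recognize}(1), every proper convex subspace through $x$ is a product of copies of $\bL_3$ and $W(2)$. A quad or hex through a neighbour $x'$ of $x$ lies in such a subspace, because $d \geq 5$. So $M_{x'}$ is not rich. By connectedness no local matroid is rich, and every proper convex subspace is such a product. Consequently, in each local matroid, \emph{disjoint flats whose ranks add up to at most $d$ are skew}: otherwise they would span a proper flat, in which all flats are modular.

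By (K5) we may assume that there is a quad $Q \cong W(2)$, and after changing $x$, that $x \in Q$. Let $\ell$ be its 3-pencil. If $r(M \setminus \ell) \leq d-2$, then $\ell$ is a direct summand of $M$ and Lemma \ref{product} applies. Suppose instead that some elements of $M \setminus \ell$ span a hyperplane $H$. Since $\ell$ meets no other thick pencil, $H \cap \ell$ is a direct summand of $H$, and so it is empty. Choose a flat $B \subset H$ of rank $d-2$ and an element $p \in H \setminus B$. The plane $\ell \cup \{p\}$ is disjoint from $B$ and gives a hex $J \cong W(2) \times \bL_3$.

Let $u \in J$ and $y$ be any points with $\dist(u,y)=d-2$ and $\gen{u,y} \cap J=\{u\}$. By the first paragraph, $J$ and $\gen{u,y}$ give a critical pair of $M_u$. Lemma \ref{critical}(1) then yields
\begin{equation} \label{far}
\dist(y,w) \geq d-1 \quad \text{for all } w \in J \setminus \{u\}.
\end{equation}
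This applies to $(u,y)=(x,y_0)$, where $y_0$ is opposite $x$ in $[B]$.

Let $\{x,x_1,x_2\}$ be a line of $Q$, and let $R$ be a line through $y_0$ in $\gen{y_0,x_1}=\gen{y_0,x_2}$ but not in $[B]$. For $i=1,2$, the line $R$ has a point $y_i \neq y_0$ with $\dist(y_i,x_i)=d-2$ and $\dist(y_i,x)=d-1$. By (NP2), $y_1 \neq y_2$. A point of $J$ at distance $d-3$ from $y_i$ would equal $x$, by (\ref{far}) for $y_0$, so there is no such point. Hence (\ref{far}) also applies to $(x_i,y_i)$.

Take a $W(2)$-quad $Q'$ of $J$ disjoint from $Q$. All distances between $R$ and $Q'$ are $d-1$ or $d$. By (NP2), the three sets $\Gamma_{d-1}(y_i) \cap Q'$ are disjoint ovoids of $Q'$, a contradiction.
\end{proof}

From now on $M$ is rich. Lemma \ref{critical} will be used through the following consequence.

\begin{lem} \label{localglobal}
Let $X$ be a rich proper flat that is not modular. Then there is a critical pair $(A,B)$ with $A \subseteq X$, $B \cap X=\emptyset$, $r(B) \leq d+1-r(X)$ and $A \vee B \neq M$.
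\end{lem}
\begin{proof}
Let $B$ be minimal among the flats that are disjoint from $X$ and not skew to it. Then $r(X)+r(B)-1=r(X \vee B) \leq d$. Let $A$ be a minimal subflat of $X$ that is not skew to $B$. The pair $(A,B)$ is critical, so $A \neq X$ by Lemma \ref{critical}(2). Hence $r(A \vee B)=r(A)+r(B)-1<d$.
\end{proof}

\begin{lem} \label{maximal}
Let $X$ be a maximal basic flat of $M$, and suppose that $r(X) \leq d-2$. Then $X$ is a block of the tree-like flat $X \vee e$ for each $e \notin X$. Every basic flat with two elements in $X$ is contained in $X$.
\end{lem}
\begin{proof}
The first claim is clear. If the second fails, then Lemma \ref{basic}(3) gives a basic plane $P$ that meets $X$ in a pencil. For $e \in P \setminus X$, the plane $P$ lies in a block of $X \vee e$. This block differs from $X$ but shares two elements with it, which is impossible.
\end{proof}

\subsection{Local matroids containing a basic hyperplane} \label{sec4.2}

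A basic hyperplane has rank at least 4, so it belongs to one of the five infinite families. Table \ref{tab:2}, which follows directly from Table \ref{tab:1}, lists the basic planes $R$ of the basic matroids $W$ of rank 4. Where we need it, the last row gives the number of elements of $R$ that are not adjacent to an element of $W \setminus R$.

\begin{table}[!htbp]
\begin{center}
\begin{tabular}{|l||c|c|c|c|c|c|c|}
\hline
$W$ & $P_4(4)$ & $P_4(2)$ & $P_4^-$ & $P_4^-$ & $K_5$ & $D_4$ & $D_4$ \\ \hline
$R$ & $P_3(4)$ & $P_3(2)$ & $P_3(2)$ & $K_4$ & $K_4$ & $K_4$ & $D_3$ \\ \hline \hline
Modular & yes & yes & yes & no & yes & no & yes \\ \hline
Not adjacent & & 0 & 1 & 0 & 3 & 1 or 3 & \\ \hline
\end{tabular}
\end{center}
\caption{The basic planes of the basic matroids of rank 4} \label{tab:2}
\end{table}

\begin{lem} \label{witness}
Let $H$ be a basic hyperplane that is not modular. Then $H$ has a pencil $\ell$ such that every basic plane of $H$ through $\ell$ is a $K_4$ of the form $W \cap H$, with $W$ a flat isomorphic to $P_4^-$ or $D_4$.
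\end{lem}
\begin{proof}
We first find a plane $P$ such that $P \cap H$ is a pencil that is not modular in $P$. Suppose there is none. Take $(A,B)$ from Lemma \ref{localglobal}. Then $B$ is a pencil, and $A=H \cap N$ is a hyperplane of the tree-like flat $N=A \vee B$. For $e,e' \in N \setminus A$ write $e \approx e'$ if $e=e'$ or $e \vee e'$ meets $A$. If two different pencils through $e$ meet $A$, then the plane they span meets $A$ in a pencil. By assumption, all pencils of that plane then meet $A$. It follows that $\approx$ is an equivalence relation, and that the union of $A$ and one class contains the span of any three of its elements. By Lemma \ref{tree}(1) this union is a flat, so it is $N$. Then $B$ meets $A$, a contradiction.

Put $\ell=P \cap H$. Since $P$ is tree-like and $\ell$ is not modular in it, either $P$ is basic, or $P$ consists of two thick pencils that join an element $o \notin H$ to two elements of $\ell$. Let $R$ be a basic plane of $H$ through $\ell$. The flat $W=R \vee P$ has rank 4 and is tree-like. The block of $W$ containing $R$ also contains $P$; in the second case this follows from Lemma \ref{tree}(3). So $W$ is basic. By (M2), $R$ is not modular in $W$. Now use Table \ref{tab:2}.
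\end{proof}

\begin{lem} \label{goodhyp}
Every hyperplane $H$ isomorphic to $P_{d-1}(2)$, $P_{d-1}(4)$ or $D_{d-1}$ is modular.
\end{lem}
\begin{proof}
Suppose not, and take $\ell$ as in Lemma \ref{witness}. By Lemma \ref{basic}(3), $\ell$ lies in a basic plane $R$ of $H$, and $R \cong K_4$. So $H \cong D_{d-1}$. As $\ell$ lies in no plane $D_3$ of $H$, it consists of two elements $p,q$ of weight 2 with disjoint supports, say $\{1,2\}$ and $\{3,4\}$. In both $W=P_4^-$ and $W=D_4$, some $e \in W \setminus R$ is adjacent to both $p$ and $q$. Note that $e \notin H$.

Let $v_i$ be the vertices of $H$. For $k \in \{3,4\}$, consider the flat $v_1 \vee v_2 \vee v_k \vee e$ of rank 4. In it, $p$ lies in a 3-pencil of the plane $v_1 \vee v_2 \vee v_k \cong D_3$ and is adjacent to $e$. By Lemma \ref{tree}(4) this flat is basic, so it is a $D_4$. Label its fourth vertex by 0. Since $e$ is adjacent to $p$, its support is $\{0,1\}$ or $\{0,2\}$. So $e$ is adjacent to $v_1$ or $v_2$, and to neither $v_3$ nor $v_4$. Interchanging $p$ and $q$ gives a contradiction.
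\end{proof}

\begin{lem} \label{hyperplane}
If $M$ has a basic hyperplane $H$, then $M$ is a direct sum or a parallel connection.
\end{lem}
\begin{proof}
By Lemma \ref{basic}(2) and Corollary \ref{recognize}(2), it suffices to find a modular basic hyperplane. Suppose that $H$ is not modular, and let $W$ be as in Lemma \ref{witness}. Let $X$ be a maximal basic flat containing $W$. If $r(X) \leq d-2$, then $H \subseteq X$ by Lemma \ref{maximal}, which is absurd. So $X$ is a hyperplane. Since it contains $W$, it is a $D_{d-1}$ or a $P_{d-1}^-$. Replacing $H$ by $X$ and using Lemma \ref{goodhyp}, we may assume that $H$ is $\PG(d-2,2)$ minus a point $p$, and is not modular.

By Lemma \ref{witness}, some $e \notin H$ is adjacent to some $h \in H$. If $e$ is adjacent to an element of a plane $R$ of $H$, then $R \vee e$ is basic by Lemma \ref{tree}(4), and Table \ref{tab:2} applies. Let $T$ be the set of elements of $H$ not adjacent to $e$. Each Fano plane of $H$ thus has 0, 1 or 7 elements in $T$. The value 7 does not occur: a line of such a plane that avoids $h+p$ would span with $h$ a Fano plane having between 3 and 6 elements in $T$.

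Any two adjacent elements of $H$ lie in a Fano plane. So $T \subseteq \{q,q+p\}$ for some $q$. If $|T|=2$, then a plane $K_4$ through $T$ contradicts Table \ref{tab:2}. Hence $|T| \leq 1$, and there is a hyperplane $Z$ of $\PG(d-2,2)$ that avoids $p$ and $T$.

The element $e$ is adjacent to all elements of $Z$. By Lemma \ref{tree}(3), the hyperplane $Z \vee e$ of $M$ is basic. It contains a Fano plane, so it is a $P_{d-1}(2)$ or a $P_{d-1}^-$. In the latter case the line through $e$ and the missing point would meet $Z$ in an element not adjacent to $e$. So $Z \vee e \cong P_{d-1}(2)$, and it is modular by Lemma \ref{goodhyp}.
\end{proof}

\subsection{Local matroids containing no basic hyperplane} \label{sec4.3}

Suppose now that $M$ has no basic hyperplane. We call its maximal basic flats its \emph{blocks}. They have rank at most $d-2$. By Lemmas \ref{maximal} and \ref{tree}(3):
\begin{enumerate}[(B1)]
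\item two blocks share at most one element;
\item an element outside a block is adjacent to at most one element of that block.
\end{enumerate}
Moreover, an element $p$ in two blocks lies in no 3-pencil $\ell$. Otherwise take a thick pencil or an $E_1$ through $p$ in a block not containing $\ell$, and apply Lemma \ref{tree}(4) to the flat of rank at most 4 that it spans with $\ell$.

\begin{lem} \label{forest}
The incidence graph of the elements and blocks of $M$ is a forest.
\end{lem}
\begin{proof}
Let $p_0,X_1,p_1,\ldots,X_m,p_m=p_0$ be a shortest cycle. Then $m \geq 3$, and blocks that are not consecutive on the cycle are disjoint. By Lemma \ref{basic}(4), there is a flat $C_i \subseteq X_i$ through $p_{i-1}$ and $p_i$ that is a 5-pencil or an $E_1$. Each $C_i$ is modular by Lemma \ref{classical}. Put $C_{i,k}=C_i \cup \cdots \cup C_k$. We proceed in three steps.

\medskip (1) \emph{If $C_{i,k}$ does not span $M$, where $1 \leq i \leq k<m$, then it is a flat, and every thick pencil or plane $E_1$ with two elements in it is one of $C_i,\ldots,C_k$.}

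The span $N$ of $C_{i,k}$ is tree-like. By (B1), $C_i,\ldots,C_k$ lie in different blocks of $N$, and these form a path in the forest of $N$. So $C_{i,k}$ meets each block of $N$ in one of the $C_l$ or in at most one element. By Lemma \ref{tree}(1), $C_{i,k}=N$, and its blocks are $C_i,\ldots,C_k$. This settles the claim for thick pencils. A plane $E_1$ meets $N$ in a modular flat of $N$, which is connected by (M2). So the intersection is not a 2-pencil, and the plane lies in $N$.

\medskip (2) \emph{The choice of a set $T$ of rank $d-1$.}

The flat $C_m$ has two elements in $C_{1,m-1}$, so $C_{1,m-1}$ spans $M$ by (1). Let $j$ be least such that $C_{1,j}$ spans $M$. Then $2 \leq j<m$. For $2 \leq i \leq j$, the modular flat $C_i$ meets the flat $C_{1,i-1}$ in one element. Hence
\[ d=1+\sum_{i=1}^{j} (r(C_i)-1). \]
In particular $C_{2,j}$ does not span $M$. So (1) applies to both $C_{1,j-1}$ and $C_{2,j}$.

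For $2 \leq i \leq j$, choose a set $T_i$ of $r(C_i)-1$ elements of $C_i \setminus \{p_{i-1},p_i\}$. Then choose a set $T_1$ of $r(C_1)-1$ elements of $C_1$ that avoids $p_1$, the flat $C_{j+1}$, and all elements adjacent to an element of $T_j$. This is possible: by (B1) and (B2) at most four elements are excluded, while $C_1$ has 5 elements and rank 2, or 12 elements and rank 3. The set $T=T_1 \cup \cdots \cup T_j$ has $d-1$ elements, and together with $p_1$ it spans $M$. So $T$ spans a hyperplane.

\medskip (3) \emph{$T$ is a hyperplane disjoint from $C_{j+1}$.}

We have $T \cap C_l=T_l$ for $l \leq j$. By (1) and the choice of $T_1$, no two elements of $T$ are adjacent. Among any three elements of $T$, two lie in $C_{1,j-1}$ or two lie in $C_{2,j}$. So by (1) no plane $E_1$ contains three elements of $T$. By Lemma \ref{tree}(1), applied to the span of $T$, the set $T$ is a flat. The flat $C_{j+1}$ avoids $T_1$ by construction. By (1) it meets $C_{2,j}$ only in $p_j$, which is not in $T$.

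\medskip A modular flat of rank at least 2 meets every hyperplane, so (3) is a contradiction.
\end{proof}

\begin{lem} \label{nohyperplane}
$M$ is a direct sum or a parallel connection.
\end{lem}
\begin{proof}
List the blocks, together with the singletons that lie in no block, as $Y_1,Y_2,\ldots$, in the following way. Start with a rich block, run through the components of the forest one at a time, and within a component let every block after the first meet an earlier one. Put $U_i=Y_1 \cup \cdots \cup Y_i$. A block not contained in $U_i$ meets it in at most one element $p$, and in the forest $p$ separates that block from $U_i \setminus \{p\}$.

Let $i$ be largest such that $U=U_i$ does not span $M$. Let $N$ be any proper flat. Each block of $N$ lies in a block of $M$. So a path in the forest of $N$ that leaves $U$ cannot return to it. By Lemma \ref{tree}(2), $U \cap N$ is a modular flat of $N$. Taking for $N$ the span of $U$ shows that $U$ is a flat. If $U$ were not modular, then Lemma \ref{localglobal} would give a proper flat $N=A \vee B$ in which $U \cap N$ is not modular. So $U$ is modular.

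Put $Y=Y_{i+1}$. Then $|U \cap Y| \leq 1$ and $r(U)+r(Y)=d+|U \cap Y|$. By (M3) it remains to show that $M=U \cup Y$. Suppose that $e \notin U \cup Y$. By modularity, $(Y \vee e) \cap U$ has rank $|U \cap Y|+1$, so it contains an element $u \notin Y$. If $Y$ is a singleton, this makes the pencil $Y \vee e$ thick, although $Y$ lies in no block. If $Y$ is a block, then by Lemmas \ref{maximal} and \ref{tree}(3), $e$ and $u$ lie in a thick pencil that meets $Y$. The block containing this pencil has two elements in $U_{i+1}$, so it lies in $U_{i+1}$. This contradicts the choice of $e$.
\end{proof}

Lemmas \ref{poor}, \ref{hyperplane} and \ref{nohyperplane} complete the induction, and we have proved the following.

\begin{thm} \label{local}
Every local matroid of a slim dense near polygon is tree-like.
\end{thm}

\section{Proof of the main results} \label{sec5}

\subsection{From parallel connections to glueings} \label{sec5.1}

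In this subsection we assume that $d \geq 2$, and that every local matroid of $\mS$ is connected and not basic. The forest of $M_x$ is then a tree with at least two blocks. Its shape may depend on $x$, so the place at which we cut it has to be chosen with care.

By Corollary \ref{recognize}(3), the blocks of $M_x$ correspond to the maximal basic convex subspaces through $x$. We call these the \emph{blocks of $\mS$}. By Lemmas \ref{tree}(4) and \ref{basic}(4), each of them is a $DH(2n-1,4)$, a $\bG_n$ or an $\bE_1$.

Call a proper convex subspace $F$ \emph{solid} if, for each $u \in F$, its flat in $M_u$ is a nonempty connected union of blocks. Blocks are solid. Solid subspaces are classical, by Lemmas \ref{tree}(2) and \ref{classical}. Deleting the elements and blocks of $F$ from the tree of $M_u$ leaves a number of \emph{branches} $D$, each attached to $F$ at one element $K$. The matroids $(D \cup \{K\})/K$ are connected by (M3), and they are the components of the contraction $M_u/F$. The flats of $M_u/F$ correspond to the convex subspaces containing $F$. Hence the set of subspaces $\gen{F,D}$ does not depend on $u \in F$. We call them the \emph{wings} of $F$. We say that $F$ is an \emph{end} if, for each $u \in F$, all branches at $u$ are attached at the same element.

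\begin{lem} \label{fibres}
Let $F$ be an end. For $u \in F$, let $G(u)$ be generated by the lines through $u$ that are not in $F$. Then the sets $K(u)=F \cap G(u)$ form a spread of $F$, and $G(u)=\pi_F^{-1}(K(u))$. The subspaces $G(u)$ are classical, and the gate map between any two of them is an isomorphism.
\end{lem}
\begin{proof}
The matroid $M_u$ is the parallel connection of the flats of $F$ and $G(u)$. So $K(u)$ is a line, and $G(u)$ is classical of diameter $d-\diam(F)+1$.

Let $E$ be a convex subspace containing $G(u)$, and let $u' \in E \cap F$. Counting lines through $u$ gives $n(E)-n(E \cap F)=n(\mS)-n(F)$. Counting through $u'$ then gives
\begin{equation} \label{contain}
G(u') \subseteq E.
\end{equation}
In particular $G(u')=G(u)$ for $u' \in K(u)$, so the lines $K(u)$ partition $F$. If $\pi_F(y)=u$, then $\gen{y,u} \cap F=\{u\}$, and so $y \in G(u)$. Conversely, $\pi_F$ maps $G(u)$ into $K(u)$ by convexity.

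Let $u,u' \in F$ and $y \in G(u')$. The subspace $\gen{G(u),y}$ contains $\pi_F(y) \in K(u')$. By (\ref{contain}) it equals $\gen{G(u),G(u')}$. By Lemma \ref{gate}(1), all points of $G(u')$ therefore have the same distance $\delta$ from $G(u)$. By symmetry, all points of $G(u)$ have distance $\delta$ from $G(u')$. So the two gate maps are inverse to each other. If $y_1,y_2 \in G(u')$ have gates $g_1,g_2 \in G(u)$, then
\[ \delta+\dist(g_1,g_2)=\dist(y_1,g_2)=\delta+\dist(y_1,y_2), \]
so they are isomorphisms. By convexity of $F$ they interchange $K(u)$ and $K(u')$, and so these lines are parallel.
\end{proof}

\begin{lem} \label{ends}
Some block $F$ is an end. For such a block and any $x \in F$, the subspace $G=G(x)$ is also an end.
\end{lem}
\begin{proof}
Among all wings of all blocks, choose one of largest diameter, say the wing $E$ of the block $F$. Suppose that at some $u \in F$ the branch $D$ belonging to $E$ is attached at $K$, while another branch is attached at $K' \neq K$. Let $F'$ be the block of that other branch which contains $K'$. Then the block $F$ and the branch $D$ lie in a single branch of $F'$ at $u$. So $F'$ has a wing that properly contains $E$, a contradiction. Hence $F$ is an end.

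Put $L=F \cap G$. In $M_x$, each pencil through $L$ has 2 or 5 elements by Lemma \ref{tree}(4). So every convex subspace $E' \supset G$ of diameter $\diam(G)+1$ satisfies
\begin{equation} \label{covers}
n(E')-n(G) \in \{1,4\}.
\end{equation}
Let $w \in G$. As $G$ is classical, its flat $B$ in $M_w$ is modular, and hence connected. Suppose that $B$ meets a block $Y$ of $M_w$ in a flat $Z \neq Y$ of rank $k \geq 2$. By (M2), $Z$ is modular in $Y$ and connected, so $Y$ is not $E_1$. A 3-pencil is not modular in $D_3$. Hence either $Y=P_n(4)$ and $Z=P_k(4)$, or $Y=D_n$ and $Z=D_k$. In both cases $Z$ lies in a flat of $Y$ of rank $k+1$ that has at least $3k+1 \geq 7$ further elements. This contradicts (\ref{covers}).

So $B$ is a connected union of blocks, and $G$ is solid. The matroid $M_x/G$ is the contraction of the basic flat of $F$ by the element $L$. It is connected by Lemma \ref{basic}(1) and (M3). So $G$ has only one wing, and is an end.
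\end{proof}

\begin{thm} \label{glued}
With $F$ and $G$ as in Lemma \ref{ends}, $\mS$ is a glued near polygon $F \otimes G$.
\end{thm}
\begin{proof}
Apply Lemma \ref{fibres} to $F$ and to $G$. This gives spreads of $F$ and of $G$, both containing $L=F \cap G$. It also gives two partitions of $\mS$, into subspaces $G(u)$, $u \in F$, and into subspaces $F(w)$, $w \in G$. Here $G(x)=G$ and $F(x)=F$. The maps $\pi_F \colon F(w) \to F$ and $\pi_G \colon G(u) \to G$ are isomorphisms.

Put $\pi(y)=(\pi_F(y),\pi_G(y))$. Both coordinates have $\pi_L(y)$ as their nearest point on $L$. Conversely, let $(u,w) \in F \times G$ with $\pi_L(u)=\pi_L(w)$. There is a unique $y \in F(w)$ with $\pi_F(y)=u$. The point $\pi_G(y)$ lies on the spread line through $w$, which is parallel to $L$, and it has the same nearest point on $L$ as $w$. So $\pi_G(y)=w$. Hence $\pi$ is a bijection onto the vertex set of the graph defined in Section \ref{sec1}.

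Two points lie in the same $F(w)$ precisely when their second coordinates lie on one spread line. They are then collinear precisely when their first coordinates are. The same holds with $F$ and $G$ interchanged. Finally, let $\pi(y)=(u,w)$. The isomorphism $\pi_F$ maps $F(w) \cap G(u)$ onto $K(u)$, so this intersection is a line. Thus $F(w)$ and $G(u)$ together contain $n(F)+n(G)-1=n(\mS)$ lines through $y$, and there are no other collinearities.
\end{proof}

\subsection{Conclusion} \label{sec5.2}

\begin{proof}[Proof of Main Result 1]
We use induction on $d$, the case $d=1$ being trivial. If some local matroid is disconnected, then $\mS$ is a direct product by Lemma \ref{product}, and we apply induction to the factors. If some local matroid is basic, then $\mS$ is basic by Corollary \ref{recognize}(3).

Otherwise $\mS=F \otimes G$ by Theorem \ref{glued}, where $F$ is a $DH(2n-1,4)$, a $\bG_n$ or an $\bE_1$. The local matroids of $G$ are connected of rank at least 2, and their blocks are of the form $P_n(4)$, $D_n$ or $E_1$. By induction $G$ is of kind $(b)$, and therefore so is $\mS$. The last assertion follows from Lemma \ref{basic}(1).
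\end{proof}

\begin{proof}[Proof of Main Result 2]
By Lemma \ref{classical} it suffices to find a modular hyperplane of a local matroid $M$, which is tree-like by Theorem \ref{local}. If some element lies in no block, take its complement. Otherwise some block $Y$ has at most one element $p$ in common with the other blocks. By hypothesis and Lemma \ref{basic}(2), $Y$ has a modular hyperplane $Z$. If $p$ exists, then by Lemmas \ref{tree}(4) and \ref{basic}(4) it is an element of $P_n(4)$ or a vertex of $D_n$, so we can choose $Z$ through $p$. Then $(M \setminus Y) \cup Z$ is a hyperplane of $M$ that meets every pencil, and it is modular by (M1).
\end{proof}

\end{document}
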